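\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Unimodality for partitions into distinct parts]
{The unimodality of the number of partitions into $k$ distinct parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szekeres showed in 1951 that the number of partitions of $n$ into $k$ distinct parts is unimodal in $k$ once $n$ is sufficiently large. We prove this for every $n$, and extend it to partitions with arbitrary prescribed gaps, such as those in the Rogers--Ramanujan identities. For distinct parts and large $n$, we also obtain strict log-concavity over the whole range of $k$.
\end{abstract}

\maketitle

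\section{Introduction}

By a partition of $n$ into distinct parts we mean a set of positive integers with sum $n$. Let $Q(n,k)$ count those which have exactly $k$ parts. When $n=10$, the complete list is
\begin{equation*}
\begin{gathered}
10,\ 9+1,\ 8+2,\ 7+3,\ 6+4,\\
7+2+1,\ 6+3+1,\ 5+4+1,\ 5+3+2,\ 4+3+2+1,
\end{gathered}
\end{equation*}
and so the non-zero values of $Q(10,k)$ are $1,4,4,1$. A sequence which first rises and then falls in this way is called unimodal.

In 1941, Erd\H{o}s and Lehner \cite{el} determined the typical number of parts in a partition, with or without repeated parts. In 1942, Auluck, Chowla and Gupta \cite{acg} conjectured that the number of unrestricted partitions of $n$ with $k$ parts is unimodal in $k$. Szekeres took up the question for both kinds of partitions. He proved unimodality for all sufficiently large $n$, first for $Q(n,k)$ \cite{sz1} and then in the unrestricted case \cite{sz2}. He also showed that the maximum of $Q(n,k)$ occurs at
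\[
k=\frac{2\sqrt{3}\log 2}{\pi}\sqrt{n}+O(1).
\]
His proofs use asymptotic expansions of $p_k(m)$, the number of partitions of $m$ into parts at most $k$. Canfield \cite{can} later derived Szekeres' asymptotic formula from a recurrence, and Canfield, Corteel and Savage \cite{ccs} studied similar questions for the size of the Durfee square. For background on unimodal sequences, see \cite{st}.

These arguments give no information about any particular $n$. To our knowledge, it has remained open whether $Q(n,k)$ is unimodal for every $n$. We show that it is.

\begin{thm}\label{main}
Let $n\ge1$, and let $N$ be the largest integer with $N(N+1)/2\le n$. There is an integer $M$ with $1\le M\le N$ such that
\begin{equation}\label{uni}
Q(n,1)<\cdots<Q(n,M-1)\le Q(n,M)>Q(n,M+1)>\cdots>Q(n,N).
\end{equation}
\end{thm}

The example $n=10$ shows that the weak inequality in \eqref{uni} can be an equality.

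The proof compares $p_k(m)$ with its polynomial part, which is Sylvester's first wave \cite{syl}. The idea that this wave dominates when $m$ is at least a constant multiple of $k^2$ is due to Szekeres \cite{sz1}; see also O'Sullivan \cite{os}. We do not expand the wave asymptotically. Instead, we prove that it is log-concave on an explicit half-line, and we bound the remainder well enough to treat every $k\ge2$.

Section 2 contains the proof of Theorem \ref{main} and its extension to arbitrary gap conditions. Section 3 establishes the log-concavity of $Q(n,k)$ for large $n$. Section 4 records what is left open.

\section{The proof of Theorem \ref{main}}

We set $p_k(m)=0$ for $m<0$. Note that $p_k(m)$ is non-decreasing in $m$ and that it also counts the partitions of $m$ into at most $k$ parts. Subtracting $i$ from the $i$th smallest part gives
\begin{equation}\label{Qp}
Q(n,k)=p_k\Bigl(n-\frac{k(k+1)}2\Bigr).
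\end{equation}
Most of the work lies in the following inequality.

\begin{prop}\label{key}
Let $k,x,s,t$ be integers with $k\ge2$, $x\ge 3k^2/4$ and $t>s\ge k$. Then
\[
p_k(x+t)^2>p_{k+1}(x)\,p_{k-1}(x+t+s).
\]
\end{prop}

For $\ell\ge1$, put $c_\ell=\ell(\ell+1)/4$ and
\[
w_\ell(X)=\operatorname*{Res}_{z=0}\frac{e^{Xz}}{\prod_{j=1}^{\ell}2\sinh(jz/2)},
\qquad W_\ell(m)=w_\ell(m+c_\ell).
\]
The polynomial $W_\ell$ is the first wave of $p_\ell$. For $\ell\ge2$, the definition gives
\begin{equation}\label{diff}
w_\ell(X+\ell/2)-w_\ell(X-\ell/2)=w_{\ell-1}(X),\qquad
W_\ell(m)-W_\ell(m-\ell)=W_{\ell-1}(m).
\end{equation}
The first four of these polynomials are
\[
w_1=1,\qquad w_2=\frac X2,\qquad w_3=\frac{X^2}{12}-\frac7{72},\qquad w_4=\frac{X^3}{144}-\frac{5X}{96}.
\]
For integers $m$ with $X=m+c_\ell\ge0$, the classical partial fraction expansions give $p_1(m)=w_1(X)$ and
\begin{equation}\label{small}
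\begin{aligned}
p_2(m)&=w_2(X)+\frac{(-1)^m}{4},\\
p_3(m)&=w_3(X)+\frac{(-1)^m}{8}+\frac29\cos\frac{2\pi m}{3},\\
p_4(m)&=w_4(X)+\frac{(-1)^mX}{32}-\frac{2}{9\sqrt3}\sin\frac{2\pi X}{3}+\frac18\sin\frac{\pi X}{2}.
\end{aligned}
\end{equation}

Three lemmas prepare for Proposition \ref{key}. The first describes the shape of $w_\ell$.

\begin{lem}\label{wave}
Let $\ell\ge2$ and $r=\ell-1$. On the half-line $X\ge r^2+3r/4$ we have $w_\ell>0$, $w_\ell'>0$ and $(\log w_\ell)''\le0$. Moreover, on this half-line,
\begin{equation}\label{lower}
w_\ell(X)\ge e^{-r/40}\,\frac{X^r}{\ell!\,r!}.
\end{equation}
\end{lem}

\begin{proof}
Define polynomials $u_j=u_j(X)$ by
\[
\sum_{j=0}^\infty u_jz^j=e^{Xz}\prod_{h=1}^{\ell}\frac{hz/2}{\sinh(hz/2)},
\]
with $u_j=0$ for $j<0$. Then $w_\ell=u_r/\ell!$ and $u_j'=u_{j-1}$. Logarithmic differentiation in $z$ yields
\begin{equation}\label{rec}
ju_j=Xu_{j-1}-\sum_{i=1}^\infty(-1)^{i-1}\beta_iu_{j-2i},
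\qquad
\beta_i=\frac{2\zeta(2i)}{(2\pi)^{2i}}\sum_{h=1}^{\ell}h^{2i}.
\end{equation}
Here $\beta_{i+1}\le(\ell/2\pi)^2\beta_i$ and $\beta_1=(r+1)(r+2)(2r+3)/72$. We have
\[
3\Bigl(r^2+\frac{3r}4\Bigr)^2-72(r-1)\beta_1=r^2\Bigl(r^2-\frac52r-\frac{37}{16}\Bigr)+7r+6,
\]
which is positive for $r=1,2,3$ by substitution and is visibly positive for $r\ge4$. Hence
\begin{equation}\label{beta}
(r-1)\beta_1\le X^2/24.
\end{equation}

Let $\lambda=1.05$. Put $y_j=u_{j-1}/u_j$ for $j\ge1$ and $y_j=0$ for $j\le0$. We show by induction that, for $1\le j\le r$,
\begin{equation}\label{ind}
u_j>0,\qquad 0<y_j\le\lambda j/X,\qquad 0\le y_j-y_{j-1}\le2/X.
\end{equation}
This holds for $j=1$, since $u_0=1$ and $u_1=X$. Let $2\le j\le r$, and assume it for smaller indices. By \eqref{rec},
\[
\frac{ju_j}{u_{j-1}}=X-\Psi_j,
\qquad\text{where}\quad
\Psi_j=\sum_{i=1}^\infty(-1)^{i-1}\beta_i\,y_{j-1}y_{j-2}\cdots y_{j-2i+1}.
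\]
Each $y$ in this sum is at most $Y=\lambda(r-1)/X$, and $\ell Y=\lambda(r^2-1)/X\le\lambda$. Thus $(\ell Y/2\pi)^2\le1/35$, so the terms of the alternating sum decrease in absolute value. By \eqref{beta},
\begin{equation}\label{psi}
0\le\Psi_j\le\beta_1y_{j-1}\le\frac{\lambda\beta_1(j-1)}{X}\le\frac{\lambda X}{24}.
\end{equation}
Since $1-\lambda/24>1/\lambda$, we get $X/\lambda\le X-\Psi_j\le X$. This proves the first two assertions in \eqref{ind}.

For the third, we compare $\Psi_j$ and $\Psi_{j-1}$ one factor at a time and find that
\[
|\Psi_j-\Psi_{j-1}|\le\frac2X\sum_{i=1}^\infty(2i-1)\beta_iY^{2i-2}
\le\frac{2\beta_1}{X}\sum_{i=1}^\infty\frac{2i-1}{35^{\,i-1}}\le\frac{2.2\,\beta_1}{X}.
\]
Now
\[
y_j-y_{j-1}=\frac1{X-\Psi_j}+\frac{(j-1)(\Psi_j-\Psi_{j-1})}{(X-\Psi_j)(X-\Psi_{j-1})}.
\]
The first term lies between $1/X$ and $\lambda/X$. By \eqref{beta}, the second has absolute value at most $2.2\lambda^2/(24X)<0.11/X$. This completes the induction.

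It follows that $w_\ell>0$, that $(\log w_\ell)'=y_r>0$, and that
\[
(\log w_\ell)''=y_r(y_{r-1}-y_r)\le0.
\]
Finally, $\log(1-v)\ge-\lambda v$ for $0\le v\le\lambda/24$. Together with \eqref{psi} and \eqref{beta}, this gives
\[
\frac{r!\,u_r}{X^r}=\prod_{j=2}^r\Bigl(1-\frac{\Psi_j}{X}\Bigr)
\ge\exp\Bigl(-\frac{\lambda^2\beta_1r(r-1)}{2X^2}\Bigr)\ge e^{-\lambda^2r/48}\ge e^{-r/40},
\]
which is \eqref{lower}.
\end{proof}

We next bound $p_\ell-W_\ell$ in terms of lattice points. Fix integers $\ell\ge4$ and $m\ge0$, and put $X=m+c_\ell$. For $3\le j\le\ell$, let $\Omega_j$ be the set of tuples $(i_{j+1},\dots,i_\ell)$ of non-negative integers for which
\begin{equation}\label{R}
R=X-\sum_{h=j+1}^{\ell}h\Bigl(i_h+\frac12\Bigr)\ge0.
\end{equation}
In particular, $\Omega_\ell$ consists of the empty tuple. Let $N_j=|\Omega_j|$, and let $L$ be the sum of $R$ over $\Omega_4$.

\begin{lem}\label{lattice}
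We have
\begin{equation}\label{err3}
|p_\ell(m)-W_\ell(m)|\le\frac{25}{72}N_3+\sum_{j=4}^{\ell}\frac{2N_j}{j^2-1}
\end{equation}
and
\begin{equation}\label{err4}
|p_\ell(m)-W_\ell(m)|\le\frac L{32}+\frac{N_4}{4}+\sum_{j=5}^{\ell}\frac{2N_j}{j^2-1}.
\end{equation}
\end{lem}

\begin{proof}
We start with the bound
\begin{equation}\label{centre}
|w_j(Y)|\le\frac2{j^2-1}\qquad(j\ge2,\ |Y|\le j/2).
\end{equation}
Let $\theta=2\pi/(j+1)$. In the strip $|\operatorname{Im}z|\le\theta$, the function whose residue defines $w_j(Y)$ has no pole other than $0$. It decays exponentially there, because $|Y|<c_j$. We may therefore integrate along the two boundary lines. On them,
\[
|\sinh(h(u\pm i\theta)/2)|\ge\sin(h\theta/2)\cosh(hu/2)\qquad(1\le h\le j).
\]
Since $\prod_{h=1}^j2\sin(h\theta/2)=j+1$, we obtain
\[
|w_j(Y)|\le\frac1{\pi(j+1)}\int_{-\infty}^\infty\frac{\cosh(Yu)\,du}{\prod_{h=1}^j\cosh(hu/2)}
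\le\frac1{\pi(j+1)}\int_{-\infty}^\infty\frac{du}{\cosh((j-1)u/2)}.
\]
The last integral equals $2\pi/(j-1)$, and \eqref{centre} follows.

For $Y\in c_j+\mathbb Z$, put $E_j(Y)=p_j(Y-c_j)-w_j(Y)$ if $Y\ge0$, and $E_j(Y)=0$ if $Y<0$. Let $j\ge2$ and $Y\ge0$, and let $Y_0\in[-j/2,j/2)$ be congruent to $Y$ modulo $j$. By \eqref{diff}, the sum of $w_{j-1}(Y-j(i+\frac12))$, over those $i\ge0$ for which the argument is non-negative, telescopes to $w_j(Y)-w_j(Y_0)$. Since $p_j(v)=\sum_{i\ge0}p_{j-1}(v-ij)$, we get
\[
E_j(Y)=\sum_{i=0}^\infty E_{j-1}\Bigl(Y-j\Bigl(i+\frac12\Bigr)\Bigr)-w_j(Y_0).
\]
We iterate this from $E_\ell(X)$ down to $E_3$ or to $E_4$, and use \eqref{centre} at each step. For $R\ge0$, the formulas \eqref{small} give
\[
|E_3(R)|\le\frac{25}{72},\qquad |E_4(R)|\le\frac R{32}+\frac19+\frac18\le\frac R{32}+\frac14.
\]
These yield \eqref{err3} and \eqref{err4}, respectively.
\end{proof}

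Whenever $W_\ell(m)>0$, write $\eps_\ell(m)=|p_\ell(m)-W_\ell(m)|/W_\ell(m)$.

\begin{lem}\label{rel}
Under the hypotheses of Proposition \ref{key},
\begin{equation}\label{sum}
\eps_{k+1}(x)+2\eps_k(x+t)+\eps_{k-1}(x+t+s)\le\frac1{k+1}.
\end{equation}
\end{lem}

\begin{proof}
Let $(\ell,m)$ be one of the pairs $(k+1,x)$, $(k,x+t)$, $(k-1,x+t+s)$. Put $r=\ell-1\le k$ and $X=m+c_\ell$. In the three cases, $X$ is at least
\begin{equation}\label{Xs}
k^2+\frac{3k}4+\frac12,\qquad k^2+\frac{5k}4+1,\qquad k^2+\frac{7k}4+1,
\end{equation}
respectively. So Lemma \ref{wave} applies when $\ell\ge2$, and $W_\ell(m)>0$ in every case. By \eqref{small},
\begin{equation}\label{epssmall}
\eps_1(m)=0,\qquad\eps_2(m)=\frac1{2X},\qquad\eps_3(m)\le\frac{25}{6X^2-7}.
\end{equation}

Suppose that $\ell\ge4$. Attach to each tuple in $\Omega_j$ the unit cube $\prod_h[i_h,i_h+1]$. By \eqref{R}, its centre lies in the simplex $v_h\ge0$, $\sum_hhv_h\le X$, so at least half of its volume does too. Jensen's inequality on these cubes, applied to the convex function $\max(0,X-\sum_hhv_h)$, also bounds $L$ by an integral. Hence
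\[
N_j\le\frac{2\,j!\,X^{\ell-j}}{\ell!\,(\ell-j)!},\qquad L\le\frac{4!\,X^{\ell-3}}{\ell!\,(\ell-3)!}.
\]
Put $T_j=j!\,r!/((\ell-j)!\,X^{j-1})$. If $4\le j<\ell$, then $r\ge4$ and
\[
\frac{T_{j+1}}{T_j}=\frac{(j+1)(\ell-j)}{X}\le\frac{(r+2)^2}{4r^2+3r}\le\frac12.
\]
Therefore $\sum_{j\ge5}4T_j/(j^2-1)\le T_4/6$. Combining \eqref{err4} with \eqref{lower}, we arrive at
\begin{equation}\label{epsmid}
\eps_\ell(m)\le e^{r/40}\Bigl(\frac{3r(r-1)}{4X^2}+\frac{16\,r(r-1)(r-2)}{X^3}\Bigr).
\end{equation}
We now distinguish three ranges of $k$.

\emph{The range $2\le k\le9$.} The bounds \eqref{epssmall} and \eqref{epsmid} decrease as $X$ grows. Substituting \eqref{Xs} and rounding up gives Table \ref{tab}. In each row the last entry is less than $1/(k+1)$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c|c|c}
$k$ & $\eps_{k+1}$ & $\eps_k$ & $\eps_{k-1}$ & $\eps_{k+1}+2\eps_k+\eps_{k-1}$\\ \hline
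2 & 0.120 & 0.067 & 0 & 0.254\\
3 & 0.099 & 0.023 & 0.033 & 0.178\\
4 & 0.084 & 0.020 & 0.008 & 0.132\\
5 & 0.064 & 0.023 & 0.007 & 0.117\\
6 & 0.048 & 0.021 & 0.009 & 0.099\\
7 & 0.037 & 0.019 & 0.009 & 0.084\\
8 & 0.030 & 0.017 & 0.009 & 0.073\\
9 & 0.024 & 0.015 & 0.009 & 0.063
\end{tabular}
\end{center}
\caption{Upper bounds for the relative errors in \eqref{sum}.}
\label{tab}
\end{table}

\emph{The range $10\le k\le100$.} From $X\ge k(k+3/4)$ we get
\[
\frac{k(k-1)}{X^2}\le\frac1{(k+1)^2},\qquad\frac{k-2}X\le\frac1{k+11/4}.
\]
Thus \eqref{epsmid} gives
\[
\eps_\ell(m)\le\frac{F(k)}{4(k+1)^2},\qquad\text{where}\quad F(k)=e^{k/40}\Bigl(3+\frac{64}{k+11/4}\Bigr).
\]
The function $F$ is a sum of two log-convex functions, so it is convex. Since $F(10)<10.3$ and $F(100)<45$, we have $F(k)\le k+1$ throughout the range. So $\eps_\ell(m)\le1/(4(k+1))$, and \eqref{sum} follows.

\emph{The range $k>100$.} Here we compare $N_j$ directly with $p_\ell(m)$. For a finite set $B$ of positive integers containing $1$, let $p_B(v)$ count the partitions of $v$ with parts in $B$. This function is non-decreasing. Let $h\notin B$ and $v\ge1$. Adding up all parts of all these partitions, we find that
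\begin{equation}\label{add}
\begin{aligned}
v\,p_B(v)=\sum_{b\in B}\sum_{i=1}^\infty b\,p_B(v-ib)&\le|B|\sum_{u\le v}p_B(u)\\
&\le h|B|\sum_{i=0}^\infty p_B(v-ih)=h|B|\,p_{B\cup\{h\}}(v).
\end{aligned}
\end{equation}
By \eqref{R}, we have $N_j=p_B(m+\lfloor c_j\rfloor)$ with $B=\{1,j+1,\dots,\ell\}$. Adjoining $h=j,j-1,\dots,2$ in turn and using \eqref{add} gives
\[
N_j\le p_\ell(m+\lfloor c_j\rfloor)\prod_{h=2}^j\frac{h(\ell-h+1)}m.
\]
Since $m\ge3k^2/4$, the factors with $h=2$ and $h=3$ are at most $8/(3k)$ and $4/k$. Each of the others is at most $(k+2)^2/(3k^2)<0.347$.

Next, apply \eqref{add} with $B=\{1,3,4,\dots,\ell\}$ and $h=2$. For $v\ge m$ it gives
\[
p_\ell(v)-p_\ell(v-2)\le\frac8{3k}\,p_\ell(v),
\]
and so $p_\ell(v)\le e^{2.74/k}p_\ell(v-2)$. Passing from $m$ to $m+\lfloor c_j\rfloor$ or beyond takes at most $(c_j+1)/2\le j(k+4)/8$ steps of size $2$. Hence $p_\ell(m+\lfloor c_j\rfloor)\le1.43^j\,p_\ell(m)$, and
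\[
\frac{N_j}{p_\ell(m)}\le\frac{32}{3k^2}\,(1.43)^3\,(0.347\cdot1.43)^{j-3}\le\frac{32}{k^2}\,2^{3-j}.
\]
By \eqref{err3},
\[
|p_\ell(m)-W_\ell(m)|\le\frac{32}{k^2}\Bigl(\frac{25}{72}+\frac2{15}\Bigr)p_\ell(m)\le\frac{16}{k^2}\,p_\ell(m).
\]
Thus $\eps_\ell(m)\le16/(k^2-16)\le1/(4(k+1))$, and \eqref{sum} holds in this range as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $m=x+t$. By Lemma \ref{wave} and \eqref{Xs}, the polynomial $W_{k+1}$ is positive and log-concave on $[x,\infty)$, and so is $W_k$ on $[m,\infty)$. Let
\[
h=\frac{W_k'(m)}{W_k(m)}>0,\qquad H=\frac{W_{k+1}'(m)}{W_{k+1}(m)}.
\]
We have $m-k-1\ge x$, so log-concavity gives $W_{k+1}'(m-k-1)\ge H\,W_{k+1}(m-k-1)$. By \eqref{diff},
\begin{equation}\label{step}
W_k(m)=W_{k+1}(m)-W_{k+1}(m-k-1).
\end{equation}
The derivatives satisfy the same relation, so $W_k'(m)\le H\,W_k(m)$, that is, $h\le H$. It follows that $(\log W_{k+1})'\ge h$ on $[x,m]$. Using \eqref{step} once more, we obtain
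\begin{equation}\label{up}
W_{k+1}(x)\le e^{-ht}W_{k+1}(m)\le\frac{e^{-ht}}{1-e^{-h(k+1)}}\,W_k(m).
\end{equation}
For $v\ge m$, we have $W_k'(v)\le hW_k(v)\le he^{h(v-m)}W_k(m)$. Since $s\ge k$,
\begin{equation}\label{down}
W_{k-1}(m+s)=\int_{m+s-k}^{m+s}W_k'(v)\,dv\le e^{hs}(1-e^{-hk})\,W_k(m).
\end{equation}
Multiplying \eqref{up} by \eqref{down} and using $t\ge s+1$, we get
\[
\frac{W_{k+1}(x)\,W_{k-1}(m+s)}{W_k(m)^2}\le\frac{e^{hk}-1}{e^{h(k+1)}-1}<\frac k{k+1}.
\]
Let $\eps_+$, $\eps_0$, $\eps_-$ be the three relative errors in \eqref{sum}, in that order. Then
\begin{align*}
\frac{p_k(m)^2}{p_{k+1}(x)\,p_{k-1}(m+s)}
&>\frac{k+1}k\cdot\frac{(1-\eps_0)^2}{(1+\eps_+)(1+\eps_-)}\\
&\ge\frac{k+1}k\,(1-\eps_+-2\eps_0-\eps_-)\ge1,
\end{align*}
by Lemma \ref{rel}.
\end{proof}

The next lemma shows that the sequence is already falling wherever Proposition \ref{key} does not apply.

\begin{lem}\label{fall}
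If $k\ge2$, $x\ge0$ and $p_{k+1}(x)\ge p_k(x+k+1)$, then $x\ge3k^2/4$.
\end{lem}

\begin{proof}
Put $K=k+1$ and $m=x+K$. Let $\pi$ range over the partitions of $m$ into parts at most $k$, and let $\nu(\pi)$ be the number of ones in $\pi$. Exactly $p_k(m-v)$ of them have $\nu(\pi)\ge v$. Hence, for every $j\ge1$,
\[
\sum_\pi\Bigl\lfloor\frac{\nu(\pi)}j\Bigr\rfloor=\sum_{i=1}^\infty p_k(m-ij).
\]
For $j=K$, the right side is $p_K(x)$. For $j\le k$, it is the total number of parts equal to $j$ in all the $\pi$. So, with $\psi(v)=\sum_{j=1}^kj\lfloor v/j\rfloor$,
\[
m\,p_k(m)=\sum_\pi\psi(\nu(\pi)).
\]
The function $\psi$ is superadditive. Thus $\psi(v)\ge\lfloor v/K\rfloor\psi(K)$, and the inequality is strict unless $K$ divides $v$. Both $m$ and $m-2$ occur as values of $\nu$, and $K\ge3$ cannot divide both. Therefore
\[
m\,p_k(m)>\psi(K)\,p_K(x),
\]
and the hypothesis forces $m\ge\psi(K)+1$. Since $j\lfloor K/j\rfloor\ge\max(j,K+1-j)$, we have
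\[
\psi(K)+K\ge\sum_{j=1}^K\max(j,K+1-j)\ge\frac{3K^2+2K-1}4.
\]
Hence $x=m-K\ge3(K-1)^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $a_k=Q(n,k)$, which is positive for $1\le k\le N$. Suppose that $2\le k<N$ and $a_{k+1}\ge a_k$. Put $x=n-(k+1)(k+2)/2$. By \eqref{Qp},
\[
a_{k+1}=p_{k+1}(x),\qquad a_k=p_k(x+k+1),\qquad a_{k-1}=p_{k-1}(x+2k+1).
\]
Lemma \ref{fall} gives $x\ge3k^2/4$. Proposition \ref{key}, with $s=k$ and $t=k+1$, then gives $a_k^2>a_{k+1}a_{k-1}\ge a_ka_{k-1}$. Thus
\begin{equation}\label{imp}
a_{k+1}\ge a_k\quad\text{implies}\quad a_k>a_{k-1}.
\end{equation}
Let $M$ be the largest index in $[2,N]$ with $a_M\ge a_{M-1}$, or let $M=1$ if there is none. The sequence decreases strictly from $a_M$ to $a_N$. The remaining inequalities in \eqref{uni} follow from \eqref{imp} by downward induction.
\end{proof}

The freedom in $s$ and $t$ allows us to prescribe the gaps. Let $\mathbf d=(d_1,d_2,\dots)$ be any sequence of positive integers. Let $Q_{\mathbf d}(n,k)$ count the partitions $n=\lambda_1+\cdots+\lambda_k$ with
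\[
\lambda_1\ge d_1,\qquad\lambda_i-\lambda_{i-1}\ge d_i\quad(2\le i\le k).
\]
The choices $(1,2,2,\dots)$ and $(2,2,2,\dots)$ give the partitions with difference conditions in the two Rogers--Ramanujan identities.

\begin{cor}\label{gaps}
For every $\mathbf d$ and every $n\ge d_1$, the non-zero values of $Q_{\mathbf d}(n,k)$ satisfy a chain of inequalities of the form \eqref{uni}.
\end{cor}

\begin{proof}
Put $s_i=d_1+\cdots+d_i$. Subtracting $s_i$ from $\lambda_i$ shows that
\[
a_k:=Q_{\mathbf d}(n,k)=p_k(n-s_1-\cdots-s_k).
\]
Suppose that $k\ge2$ and $a_{k+1}\ge a_k>0$. Take $x=n-s_1-\cdots-s_{k+1}$, $t=s_{k+1}$ and $s=s_k$. Then $t>s\ge k$ and
\[
p_{k+1}(x)\ge p_k(x+t)\ge p_k(x+k+1).
\]
Lemma \ref{fall} and Proposition \ref{key} again give \eqref{imp}, and we finish as before.
\end{proof}

\section{Log-concavity}

Proposition \ref{key} gives more than unimodality. By \eqref{Qp}, it shows that
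\begin{equation}\label{lc}
Q(n,k)^2>Q(n,k-1)\,Q(n,k+1)
\end{equation}
whenever $k\ge2$ and
\begin{equation}\label{range}
n\ge\frac{(k+1)(k+2)}2+\frac{3k^2}4.
\end{equation}
For large $n$ we can remove this restriction. We use the standard device of making the multiplicities of the parts independent geometric random variables, as in Fristedt \cite{fr} and Romik \cite{ro}.

\begin{thm}\label{logc}
For all sufficiently large $n$, inequality \eqref{lc} holds for every $k$ with $Q(n,k)>0$.
\end{thm}

\begin{proof}
Put $m=n-k(k+1)/2$. The right side of \eqref{lc} vanishes if $k=1$ or $m\le k$. If \eqref{range} fails and $n$ is large, then $k$ is large and $m\le k^2$. So we may assume that $k<m\le k^2$ and $k\to\infty$. All estimates below are uniform in $m$, and $c$ denotes a positive absolute constant which may change from line to line.

With $f=p_k$, inequality \eqref{lc} reads
\begin{equation}\label{goal}
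\Bigl(\frac{f(m+k)}{f(m)}-1\Bigr)\sum_{i=1}^\infty\frac{f(m-i(k+1))}{f(m)}<1.
\end{equation}
Choose $h>0$ so that $\sum_{j=1}^kj/(e^{jh}-1)=m$. The sum is at most $\pi^2/(6h^2)$, so $h\to0$. Also $kh\ge1/2$, since otherwise every term would exceed $k$.

Let $Z$ be a random variable which takes the value $v$ with probability proportional to $f(v)e^{-hv}$. Its mean is $m$ and its variance is
\[
\sigma^2=\sum_{j=1}^k\frac{j^2}{4\sinh^2(jh/2)}\asymp h^{-3}.
\]
Let $\phi$ be the characteristic function of $Z-m$. The third derivative of $\log\phi$ is bounded by $\sum_{j,r\ge1}j^3r^2e^{-jrh}=O(h^{-4})$. Hence $\phi(y/\sigma)\to e^{-y^2/2}$ for each real $y$. Moreover,
\[
|\phi(\theta)|^{-2}=\prod_{j=1}^k\Bigl(1+\frac{\sin^2(j\theta/2)}{\sinh^2(jh/2)}\Bigr).
\]
We keep only the factors with $j\le J=\lfloor1/(2h)\rfloor$. If $|\theta|\le2h$, each of them is at least $1+c\theta^2/h^2$, and so $|\phi(\theta)|\le e^{-c\sigma^2\theta^2}$. If $2h\le|\theta|\le\pi$, then
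\[
\sum_{j=1}^J\sin^2\frac{j\theta}2=\frac14\Bigl(2J+1-\frac{\sin((2J+1)\theta/2)}{\sin(\theta/2)}\Bigr)\ge cJ,
\]
and so $|\phi(\theta)|\le e^{-c/h}$.

These bounds and dominated convergence show that the real-valued function
\[
\rho(u)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\phi(y/\sigma)e^{-iyu}\,dy
\]
tends to the standard normal density uniformly on $\mathbb R$, together with its first two derivatives. For large $k$, it follows that $\rho(u)\le\rho(0)$ when $|u|\ge1$, that $\log\rho$ is concave on $[-2,2]$, and that $\rho'(0)=o(1)$. By Fourier inversion,
\[
\frac{f(m+v)}{f(m)}=e^{hv}\,\frac{\rho(v/\sigma)}{\rho(0)}\qquad(v\in\mathbb Z).
\]

Suppose first that $k\ge\sigma$. Then $f(m+v)/f(m)\le e^{hv}$ for every shift $v$ in \eqref{goal}. So the left side of \eqref{goal} is at most $(e^{hk}-1)/(e^{h(k+1)}-1)<1$.

Suppose now that $k<\sigma$, and put
\[
g=h+\frac{\rho'(0)}{\sigma\rho(0)}=h+o(1/\sigma).
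\]
Then $g\ge h/2$ for large $k$. The ratio $f(m+v)/f(m)$ is at most $e^{gv}$ for $|v|\le2\sigma$, and at most $e^{hv}$ otherwise. Since $kh\ge1/2$, the left side of \eqref{goal} is at most
\[
(e^{gk}-1)\Bigl(\frac1{e^{g(k+1)}-1}+3e^{-2h\sigma}\Bigr)\le e^{-h/2}+6e^{-h\sigma}.
\]
This is less than $1$ for small $h$, because $h\sigma\asymp h^{-1/2}$.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{main} and Corollary \ref{gaps} hold for every $n$, whereas Theorem \ref{logc} is proved only for large $n$ and without an explicit threshold. We have not determined whether \eqref{lc} holds whenever $Q(n,k)>0$. There can be only finitely many exceptions, and each of them must violate \eqref{range}. No such statement is possible for unrestricted partitions: for every $n\ge4$, the numbers of partitions of $n$ with $n-2$, $n-1$ and $n$ parts are $2$, $1$ and $1$.

The positivity of the gaps $d_i$ is essential to our argument. When repeated parts are allowed, the mode has order $\sqrt n\log n$ \cite{sz2}, which lies outside the range $x\ge3k^2/4$ of Proposition \ref{key}.

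Finally, Lemma \ref{fall} is proved by counting, but Proposition \ref{key} is not. An injective proof of that proposition would make the proof of Theorem \ref{main} entirely combinatorial.

\end{document}
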